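\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\Modbar}{\overline{\mathcal{M}}}
\newcommand{\Mgnbar}{\Modbar_{g,n}}

\begin{document}

\title{On the relations in the kappa ring of stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the rank of the kappa ring of $\Modbar_{2,n}$ in every degree and for every $n\geq 1$. Such a formula was known only in genus $0$ and $1$. The computation rests on a description of all the cohomological relations among the kappa classes of $\Mgnbar$, valid in every genus. After kappa polynomials are identified with symmetric functions, the relations become the solutions of differential equations along varieties of rational functions. For each genus, finitely many differential operators suffice for all $n$ and all degrees. For $g\leq 4$ and all $n\geq1$ we show that the same relations hold in the Chow ring, and that they are detected by tautological intersection numbers.
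\end{abstract}

\maketitle

\section{Introduction}

Let $\pi:\Modbar_{g,n+1}\to\Mgnbar$ be the map which forgets the last marking of a stable complex curve, and let $\kappa_i=\pi_*(\psi_{n+1}^{i+1})$. The kappa ring $\kappa^*(\Mgnbar)$ is the subalgebra of the Chow ring $A^*(\Mgnbar)$ generated by these classes. All Chow and cohomology groups have rational coefficients, and $n\geq 1$ unless we say otherwise.

Over the locus of curves of compact type the kappa ring was determined by Pandharipande \cite{Pa}. Its rank in degree $d$ is the number of partitions of $d$ with at most $2g-2+n-d$ parts. The same problem over $\Mgnbar$ was taken up by Eftekhary and Setayesh. In \cite{ES1} they studied the combinatorial quotient $\kappa_c^*(\Mgnbar)$, in which a class is set to zero if its integral over every boundary stratum vanishes. They found its rank in codimension one, and its growth in a fixed genus and codimension as $n\to\infty$. In \cite{ES2} they proved the same asymptotic formula for $\kappa^*(\Mgnbar)$, compared the two rings for $g\leq 2$, and found all the ranks in genus one. In genus two and codimension greater than one, exact values were available from computer calculations for small $n$ \cite[Table 2]{ES1}. Our first result settles genus two.

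\begin{theorem}\label{thm:rank}
Let $d\geq 0$ and suppose that the codimension $e=n+3-d$ is positive. The rank of $\kappa^d(\Modbar_{2,n})$ is the coefficient of $q^d$ in
\[
\frac{1}{\prod_{i=1}^{e-1}(1-q^i)}
\left(1+\frac{q^e}{1-q}+\frac{q^{2e}}{(1-q)(1-q^2)}
+\frac{q^{3e}}{1-q}\Big(1+q^2+\frac{q^3}{1-q^e}\Big)\right).
\]
\end{theorem}

The proof also parametrizes the relations (Proposition~\ref{prop:solve}). It is an application of a theorem which holds in every genus. Let $\Lambda=\Q[h_1,h_2,\ldots]$ be the ring of symmetric functions, with $\deg h_k=k$. We think of $P\in\Lambda$ as a function of the power series
\[
H(z)=1+h_1z+h_2z^2+\cdots .
\]
For $k\geq 1$ and a parameter $x$, let $\xi_k(x)$ be the derivation given by
\[
\xi_k(x)H(z)=\Big(\frac{z}{1-xz}\Big)^kH(z).
\]
These derivations commute. In Section~\ref{sec:symmetric} we define a graded linear isomorphism $P\mapsto[P]$ from $\Lambda$ to $\Q[\kappa_1,\kappa_2,\ldots]$. It does not depend on $g$ or $n$, and it is not multiplicative.

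\begin{theorem}\label{thm:relations}
For every $\gamma\geq 1$ there is a finite set $\Zcal_\gamma$, and for every $Z\in\Zcal_\gamma$ there are an integer $w_Z\leq\gamma-1$ and an operator $D_Z(x)\in\Q[\xi_1(x),\xi_2(x),\ldots]$, with the following property. For all $g,n,d$ and $P\in\Lambda_d$, the class $[P]$ vanishes in $H^{2d}(\Mgnbar)$ if and only if
\[
D_{Z_1}(x_1)\cdots D_{Z_s}(x_s)P
\quad\text{vanishes at}\quad
H(z)=\frac{Q(z)}{\prod_{j=1}^s(1-x_jz)^{w_{Z_j}}}
\]
for all $s\geq0$, all $Z_j\in\Zcal_{\gamma_j}$ with $\sum_j\gamma_j\leq g$, all $x_j\in\C$, and all $Q\in\C[z]$ with
\[
Q(0)=1,\qquad \deg Q\leq 2g-2+n-d+\sum_jw_{Z_j}.
\]
\end{theorem}

The elements of $\Zcal_\gamma$ are cohomology classes on the spaces $\Modbar_{\gamma,m}$ with $m\leq 3\gamma-1$, and $D_Z$ records the kappa numbers of $Z$. Up to non-zero constants, the operators for $\gamma\leq2$ may be replaced by the following three.
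\[
\begin{array}{c|c|c}
\gamma&w&D\\ \hline
1&0&\xi_1\\
2&0&\xi_1^3\\
2&1&5\xi_3+3\xi_1\xi_2
\end{array}
\]
The known ranks in genus $0$ and $1$ are immediate from this description (Remark~\ref{rem:low}). To pass from cohomology to the Chow ring we prove the following theorem.

\begin{theorem}\label{thm:chow}
Let $g\leq 4$. For every $n\geq1$ and every $\rho\in\kappa^*(\Mgnbar)$ the following are equivalent.
\begin{enumerate}
\item $\rho=0$ in the Chow ring.
\item $\rho=0$ in cohomology.
\item The intersection number of $\rho$ with every tautological class is zero.
\end{enumerate}
\end{theorem}

This is a special property of kappa classes. Petersen and Tommasi \cite{PT} showed that (3) does not imply (2) for general tautological classes on $\Modbar_{2,n}$.

Our results stop short of a complete solution of the problem of \cite{ES1}. We have no closed formula for the ranks when $g\geq 3$. For $g=3,4$ the operators of Theorem~\ref{thm:relations} are determined by integrals of $\psi$ classes, but we have not solved the resulting equations. For $g\geq5$ the description is only cohomological, and we do not know whether non-tautological classes $Z$ are needed. The relations on the open space $\Mod_g$, for which see \cite{Pi}, are not addressed here.

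Several ingredients are borrowed. The generating series of the kappa classes is that of Kaufmann, Manin and Zagier \cite{KMZ}. Expressing higher genus intersection numbers through the derivatives of a genus zero function goes back to Itzykson and Zuber \cite{IZ}; see also \cite{DZ}. The induction over the boundary is due to Arbarello and Cornalba \cite{AC2}, and our treatment of the open part is modelled on \cite{CLP}. Theorem~\ref{thm:chow} combines a decomposition of the diagonal, in the manner of \cite{BS}, with results of Canning and Larson \cite{CL}.

Section~\ref{sec:symmetric} sets up the correspondence with symmetric functions. Theorem~\ref{thm:relations} is proved in Section~\ref{sec:general} and Theorem~\ref{thm:chow} in Section~\ref{sec:chow}. In Section~\ref{sec:two} we solve the equations in genus two.

\section{The $\psi$ classes and symmetric functions}\label{sec:symmetric}

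In this section $n=0$ is allowed, and $\chi=2g-2+n>0$. Write $\psi(a_1,\ldots,a_m)$ for the push-forward to $\Mgnbar$ of the class $\prod_i\psi_{n+i}^{a_i+1}$ on $\Modbar_{g,n+m}$. Let $\Acal=\Q[v^{\pm1},t_1,t_2,\ldots]$, with the derivation
\[
\partial v=v^3t_1,\qquad \partial t_k=v\,t_{k+1}.
\]
Consider the class with coefficients in $\Acal$ given by
\[
\Omega_{g,n}=\sum_{m\geq0}\frac{v^{\chi+m}}{m!}\sum_{a_1,\ldots,a_m\geq1}t_{a_1}\cdots t_{a_m}\,\psi(a_1,\ldots,a_m).
\]
Faber's formula \cite{AC1} expresses $\psi(a_1,\ldots,a_m)$ as a sum over the permutations of $m$ letters, in which a cycle $\tau$ contributes the factor $\kappa_{\sum_{i\in\tau}a_i}$. The exponential formula then gives, as in \cite{KMZ},
\begin{equation}\label{eq:exp}
\Omega_{g,n}=v^{\chi}\exp\Big(\sum_{k\geq1}\sigma_k\kappa_k\Big),\qquad
\sum_k\sigma_kz^k=-\log\Big(1-v\sum_kt_kz^k\Big).
\end{equation}

\begin{lem}\label{lem:omega}
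The pull-back of $\Omega_{g,n}$ under a gluing map is the product of the classes $\Omega$ of the factors. Moreover $\pi_*\Omega_{g,n+1}=\partial\,\Omega_{g,n}$.
\end{lem}

\begin{proof}
Both $\chi$ and the kappa classes are additive under gluing \cite{AC1}, so the first claim follows from (\ref{eq:exp}). By the string equation
\[
\pi_*\psi(a_1,\ldots,a_m)=\sum_{i=1}^m\psi(a_1,\ldots,a_i-1,\ldots,a_m).
\]
By the dilaton equation an entry equal to $0$ may be deleted at the cost of a factor $\chi+m-1$. In $\pi_*\Omega_{g,n+1}$ the terms with $a_i\geq2$ thus add up to $\sum_kvt_{k+1}\,\partial\Omega_{g,n}/\partial t_k$, and the terms with $a_i=1$ add up to $v^3t_1\,\partial\Omega_{g,n}/\partial v$.
\end{proof}

For $Z\in H^*(\Mgnbar)$ set
\[
F_Z=\int_{\Mgnbar}Z\cdot\Omega_{g,n}\in\Acal .
\]
This is zero if $Z$ has odd degree, and it is unchanged when the markings are permuted. Lemma~\ref{lem:omega} gives $F_{\pi^*Z}=\partial F_Z$. For the unit class of $\Modbar_{0,k+3}$ we obtain $\partial^kv$.

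The algebra $\Acal$ has two gradings. The \emph{degree} is $0$ on $v$ and $k$ on $t_k$. The \emph{weight} is $-1$ on $v$ and $k+1$ on $t_k$. The derivation $\partial$ raises the degree by one and preserves the weight. The elements $\ell_k=\partial^k\log v$, for $k\geq1$, have weight zero. The first three are
\begin{equation}\label{eq:ell}
\begin{gathered}
\ell_1=v^2t_1,\qquad \ell_2=v^3t_2+2v^4t_1^2,\\
\ell_3=v^4t_3+7v^5t_1t_2+8v^6t_1^3 .
\end{gathered}
\end{equation}
By induction, $\ell_k-v^{k+1}t_k$ is a polynomial in the $v^{i+1}t_i$ with $i<k$. So the $\ell_k$ freely generate the subalgebra of weight zero. If $Z\in H^{2c}(\Mgnbar)$, then $F_Z$ has degree $3g-3+n-c$ and weight $w_Z=g-1-c$. Hence there is a unique polynomial $E_Z$ with
\[
F_Z=v^{-w_Z}E_Z(\ell_1,\ell_2,\ldots).
\]
Note that the degree of $F_Z$ minus its weight is $\chi$.

\begin{defn}
The operator $D_Z(x)$ is obtained from $E_Z$ by replacing each $\ell_k$ with $-(k-1)!\,\xi_k(x)$.
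\end{defn}

Let $p_k\in\Lambda$ be the power sums, so that $H(z)=\exp(\sum_kp_kz^k/k)$. Define a ring homomorphism $\Acal\to\Lambda$, $F\mapsto\overline F$, by
\[
\overline v=1,\qquad\overline{\ell_k}=-(k-1)!\,p_k .
\]
It restricts to a graded isomorphism on $\Q[t_1,t_2,\ldots]$. Let $\langle\ ,\ \rangle$ be the Hall inner product on $\Lambda$.

\begin{defn}
For $P\in\Lambda$ let $[P]=\big\langle\exp(\sum_k\overline{\sigma_k}\,\kappa_k),P\big\rangle\in\Q[\kappa_1,\kappa_2,\ldots]$.
\end{defn}

The monomials in the $\overline{\sigma_k}$ form a basis of $\Lambda$, so $P\mapsto[P]$ is a graded linear isomorphism. By (\ref{eq:exp}),
\begin{equation}\label{eq:pairing}
\int_{\Mgnbar}Z\cdot[P]=\big\langle\overline{F_Z},P\big\rangle .
\end{equation}
Finally, for $F\in\Acal$ write $F(x)=\sum_{k\geq0}\overline{\partial^kF}\,x^k/k!$. The map $F\mapsto F(x)$ is a ring homomorphism to $\Lambda[[x]]$.

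\begin{lem}\label{lem:adjoint}
For homogeneous classes $Z_1,\ldots,Z_s$ of even degree and $P\in\Lambda$,
\[
\Big\langle\prod_{j=1}^sF_{Z_j}(x_j)\prod_{i=1}^av(y_i),\,P\Big\rangle
\]
is the value of $D_{Z_1}(x_1)\cdots D_{Z_s}(x_s)P$ at
$H(z)=\prod_i(1-y_iz)\big/\prod_j(1-x_jz)^{w_{Z_j}}$.
\end{lem}

\begin{proof}
We use two standard properties of the Hall inner product \cite[I.4, I.5]{Mac}. The adjoint of multiplication by $p_k$ is $k\,\partial/\partial p_k$, which sends $H(z)$ to $z^kH(z)$. Pairing with $\exp(\sum_kc_kp_k/k)$ is evaluation at $p_k=c_k$.

We have $\ell_1(x)=-\sum_kp_kx^{k-1}$, so the adjoint of multiplication by $\ell_1(x)$ is $-\xi_1(x)$. Differentiating in $x$ shows that the adjoint of $\ell_k(x)$ is $-(k-1)!\,\xi_k(x)$. Since $v(x)=H(x)^{-1}$, what remains is the pairing with $\prod_jH(x_j)^{w_{Z_j}}\prod_iH(y_i)^{-1}$. This is evaluation at $p_k=\sum_jw_{Z_j}x_j^k-\sum_iy_i^k$, which is the stated point.
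\end{proof}

\section{The relations in arbitrary genus}\label{sec:general}

We will use the following known results.
\begin{itemize}
\item[(A)] For $g\leq1$ the even cohomology of $\Mgnbar$ is spanned by boundary strata, and the tautological Chow ring maps isomorphically onto it \cite{Ke,Pe}.
\item[(B)] For $g\geq 2$, every monomial of degree at least $g$ in the $\psi$ and $\kappa$ classes vanishes in $H^*(\Mod_{g,n})$ \cite{Io}.
\item[(C)] For $2\leq g\leq4$ and $0\leq n\leq 2g-2$, the cohomology of $\Mgnbar$ is tautological and $\Mgnbar$ has the Chow--K\"unneth generation property, which is recalled in Section~\ref{sec:chow}. This is contained in \cite{CL}, where a larger range is treated.
\end{itemize}
A class of degree $k$ on a smooth stack is \emph{pure} if it lies in $W_kH^k$. By Deligne's theory \cite{De}, the pure classes are the restrictions of classes on a smooth compactification. Also, the kernel of $H^*(\Mgnbar)\to H^*(\Mod_{g,n})$ is spanned by push-forwards under the gluing maps of the boundary divisors.

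The pure cohomology of $\Mod_{g,n}$ becomes complicated as $n$ grows. Kappa classes only see its symmetric part, and this part comes from a bounded number of markings.

\begin{lem}\label{lem:finite}
For every $\gamma\geq1$ there is a finite set $\Zcal_\gamma$ of homogeneous even classes on the spaces $\Modbar_{\gamma,m}$, $1\leq m\leq3\gamma-1$, with the following property. For each $n\geq 1$, the pure, even, $S_n$-invariant classes on $\Mod_{\gamma,n}$ are spanned by the $S_n$-averages of the pull-backs of those $Z\in\Zcal_\gamma$ which have $m\leq n$.

For $\gamma\leq4$ the classes may be chosen tautological. One may take $\Zcal_1=\{1\}$ on $\Modbar_{1,1}$ and $\Zcal_2=\{1,\psi_1\}$ on $\Modbar_{2,1}$.
\end{lem}

\begin{proof}
For $\gamma=1$ use (A). Let $\gamma\geq2$, let $f:\Ccal\to\Mod_\gamma$ be the universal curve, and put $\V=R^1f_*\Q$. The stack $\Mod_{\gamma,n}$ is open in the fibre power $\Ccal^n$. Thus a pure invariant class on it is the restriction of a pure invariant class on $\Ccal^n$.

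The relative canonical class $K$ splits $Rf_*\Q$ into $\Q$, $\V[-1]$ and $\Q\cdot K$ by algebraic correspondences \cite{PTY}. This gives a decomposition of mixed Hodge structures
\[
H^*(\Ccal^n)=\bigoplus_{I\cap J=\emptyset}\Big(\prod_{j\in J}K_j\Big)\cdot\mathrm{pr}_I^*H^*(\Mod_\gamma,\V^{\otimes I}),
\]
where $I,J\subset\{1,\ldots,n\}$ and the last factor is a summand of $H^*(\Ccal^I)$. As $\V$ sits in odd degree, the $S_I$-invariant part of this summand is $H^*(\Mod_\gamma,\wedge^{|I|}\V)$. A pure invariant class is therefore a sum of averages of classes
\[
\Big(\prod_{j\in J}K_j\Big)\cdot\mathrm{pr}_I^*\alpha,\qquad \alpha\in H^*(\Mod_\gamma,\wedge^{|I|}\V)\ \text{ pure on }\Ccal^I .
\]
Such a class vanishes on $\Mod_{\gamma,n}$ unless $|I|\leq2\gamma$ and, by (B), $|J|\leq\gamma-1$. It is the pull-back of a pure class on $\Mod_{\gamma,I\cup J}$. Since $n\geq 1$, we may add one marking if $I\cup J$ is empty. So the union of homogeneous bases of the even cohomology of $\Modbar_{\gamma,m}$, for $1\leq m\leq3\gamma-1$, has the required property.

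Let $\omega\in H^0(\Mod_\gamma,\wedge^2\V)\subset H^2(\Ccal^2)$ be the symplectic class. It is a linear combination of the diagonal, $K_1$, $K_2$ and $\kappa_1$. For $i>\gamma$, multiplication by $\omega$ is a split surjection $\wedge^{i-2}\V\to\wedge^i\V$ of variations of Hodge structure, up to a Tate twist. Hence $\alpha$ is a sum of products of tautological classes with pure classes pulled back from $\Ccal^i$, $i\leq\gamma$. For $\gamma\leq4$ the latter are tautological on $\Mod_{\gamma,i}$ by (C).

Finally, the tautological cohomology of $\Mod_{2,n}$ is spanned by $1,\psi_1,\ldots,\psi_n$. This follows from (B) and the vanishing of $\kappa_1$ on $\Mod_2$.
\end{proof}

\begin{prop}\label{prop:span}
The space $\{F_Z\mid Z\in H^*(\Mgnbar)\}$ is spanned by the products
\begin{equation}\label{eq:product}
\prod_{j=1}^s\partial^{k_j}F_{Z_j}\prod_{i=1}^a\partial^{l_i}v,\qquad Z_j\in\Zcal_{\gamma_j},\quad\sum_j\gamma_j\leq g,
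\end{equation}
for which the degree minus the weight is $2g-2+n$.
\end{prop}

\begin{proof}
We first show that $F_Z$ lies in the span, by induction on $3g-3+n$. We may assume that $Z$ is even and $S_n$-invariant. By Lemma~\ref{lem:finite}, or by (A) if $g=0$, the class $Z$ is a linear combination of three kinds of classes:
\begin{itemize}
\item averages of pull-backs of elements $Z'\in\Zcal_g$, if $g>0$;
\item the unit class, if $g=0$;
\item push-forwards from the boundary divisors.
\end{itemize}
The first kind gives $\partial^kF_{Z'}$ and the second gives $\partial^{n-3}v$. By Lemma~\ref{lem:omega} and the K\"unneth formula, the third gives either $F_{Z'}$ with $Z'$ on $\Modbar_{g-1,n+2}$, or a sum of products $F_{Z'}F_{Z''}$ from the two factors of a separating divisor. The induction hypothesis applies to these.

Conversely, attach a vertex to each factor of (\ref{eq:product}). If $Z_j$ lives on $\Modbar_{\gamma_j,m_j}$, its vertex has genus $\gamma_j$ and $m_j+k_j$ half-edges. The vertex of $\partial^{l_i}v$ has genus $0$ and $l_i+3$ half-edges. Put $N=s+a$. The condition on degree and weight says that the total number of half-edges is
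\[
n+2(N-1)+2\Big(g-\sum_j\gamma_j\Big).
\]
Every vertex has at least one half-edge, so $2(N-1)$ of the half-edges can be joined to form a spanning tree. Join $g-\sum_j\gamma_j$ further pairs arbitrarily. The result is a stable graph of genus $g$ with $n$ legs. Let $Z$ be the push-forward, under its gluing map, of the product of the pull-backs of the $Z_j$. By Lemma~\ref{lem:omega}, $F_Z$ is the product (\ref{eq:product}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
By Poincar\'e duality, (\ref{eq:pairing}) and Proposition~\ref{prop:span}, the class $[P]$ vanishes if and only if $P$ is orthogonal to the images in $\Lambda$ of all products (\ref{eq:product}) of degree $d$ with
\[
a=2g-2+n-d+\sum_jw_{Z_j}.
\]
Products of any other degree are orthogonal to $P$ automatically, so the $k_j$ and $l_i$ may be arbitrary. Sum over them and apply Lemma~\ref{lem:adjoint}. The polynomials $\prod_{i=1}^a(1-y_iz)$ are exactly the $Q$ with $Q(0)=1$ and $\deg Q\leq a$.
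\end{proof}

\begin{remark}\label{rem:low}\upshape
For $\Zcal_1=\{1\}$ we have $F_Z=\ell_1/24$, so $w_Z=0$ and $D_Z=-\xi_1/24$. The coefficients of $\xi_1(x)$ are the operators $k\,\partial/\partial p_k$. Suppose that $r=2g-2+n-d\geq0$. The conditions which involve only $\Zcal_1$ then say that $P$ and its derivatives of order at most $g$ vanish on the polynomials $H$ of degree at most $r$. Equivalently,
\[
P\in(h_{r+1},h_{r+2},\ldots)^{g+1}.
\]
For $g\leq1$ there are no other conditions. The rank is then the number of partitions $\lambda$ of $d$ with $\lambda_{g+1}\leq r$. After transposing the partitions, these are the formulas of \cite{Pa} and \cite{ES2}.
\end{remark}

\section{Comparison with the Chow ring}\label{sec:chow}

A stack $Y$ has the \emph{Chow--K\"unneth generation property} (CKgP) if
\[
A_*(Y)\otimes A_*(X)\longrightarrow A_*(Y\times X)
\]
is surjective for every finite type stack $X$ stratified by quotient stacks. The property passes to open substacks, to projective bundles, and to the targets of proper surjective representable morphisms of Deligne--Mumford stacks \cite{CL}. It fails for $\Mod_{g,n}$ when $g\geq1$ and $n$ is large. In low genus it is restored by forgetting the order of the markings.

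\begin{lem}\label{lem:ckgp}
For $2\leq g\leq4$ and every $n\geq1$, the stack $\Mod_{g,n}/S_n$ has the CKgP.
\end{lem}

\begin{proof}
For $n\leq2g-2$ this follows from (C). Let $n\geq2g-1$. The preimage of $\Mod_g$ in $\Modbar_{g,g}$ maps properly onto the fibre power $\Ccal^g$, so $\Ccal^g$ has the CKgP by (C). Over $\Ccal^g$ the linear systems
\[
\big|(n-g+1)x_1+x_2+\cdots+x_g\big|
\]
form a projective bundle, since their degree exceeds $2g-2$.

For a fixed curve $C$, the corresponding map $C^g\to\mathrm{Pic}^n(C)$ is surjective. Indeed, its differential differs from that of the usual Abel--Jacobi map by rescaling one column, and so it is generically invertible. The projective bundle therefore maps properly onto the stack of effective divisors of degree $n$ over $\Mod_g$. This stack contains $\Mod_{g,n}/S_n$ as an open substack.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chow}]
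Clearly (1) implies (2), and (2) implies (3). For $g\leq4$ the classes $Z$ constructed in the second half of the proof of Proposition~\ref{prop:span} may be chosen tautological. So (3) implies (2), by (\ref{eq:pairing}).

We prove that (2) implies (1) by induction on $3g-3+n$. By (A) we may assume that $g\geq2$. Put $X=\Mgnbar$ and suppose that $\rho$ vanishes in cohomology.

Let $\iota:Y\to X$ be the gluing map of a boundary divisor. By additivity of the kappa classes, $\iota^*\rho$ is the image of an element of the tensor product of the kappa rings of the factors of $Y$. This tensor product injects into $H^*(Y)$, by induction and the K\"unneth formula. Hence $\iota^*\rho=0$ in $A^*(Y)$.

Let $\Delta\in A^*(X\times X)$ be the average of the graphs of the permutations of the markings. Its restriction to $\Mod_{g,n}\times X$ is invariant under the action of $S_n$ on the first factor, so it is pulled back from $(\Mod_{g,n}/S_n)\times X$. Lemma~\ref{lem:ckgp} and excision give
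\[
\Delta=\sum_i\alpha_i\times\beta_i+\sum_{\iota}(\iota\times\mathrm{id})_*\Gamma_\iota,
\]
where $\alpha_i,\beta_i\in A^*(X)$ and $\Gamma_\iota\in A^*(Y\times X)$. Let both sides act as correspondences on the invariant class $\rho$. We get
\[
\rho=\sum_i\Big(\int_X\rho\,\alpha_i\Big)\beta_i+\sum_\iota(\Gamma_\iota)_*(\iota^*\rho)=0 .
\qedhere
\]
\end{proof}

\section{The kappa ring in genus two}\label{sec:two}

Throughout this section $e=n+3-d\geq1$, and $I\subset\Lambda$ is the ideal $(h_e,h_{e+1},\ldots)$. We abbreviate $\xi_k(x)$ to $\xi_k$.

\subsection{The equations}

\begin{lem}\label{lem:equations}
For $P\in\Lambda_d$, the class $[P]$ vanishes in $A^d(\Modbar_{2,n})$ if and only if the following hold for all $x$.
\begin{itemize}
\item[(a)] $P\in I^3$.
\item[(b)] $\xi_1^3P$ vanishes when $H$ is a polynomial of degree at most $e-1$.
\item[(c)] $(5\xi_3+3\xi_1\xi_2)P$ vanishes when $(1-xz)H$ is a polynomial of degree at most $e$.
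\end{itemize}
\end{lem}

\begin{proof}
We apply Theorems~\ref{thm:relations} and~\ref{thm:chow}, with $2g-2+n-d=e-1$. By Remark~\ref{rem:low}, the conditions which involve only $\Zcal_1$ amount to (a). Assume from now on that (a) holds.

Let $\Phi=\int_{\Modbar_2}\Omega_{2,0}$. In genus two we have \cite{Wi}
\[
\langle\tau_4\rangle=\tfrac1{1152},\qquad\langle\tau_2\tau_3\rangle=\tfrac{29}{5760},\qquad\langle\tau_2^3\rangle=\tfrac7{240}.
\]
Inserting $\tau_1$ multiplies these numbers by $3$, $4$ and $5$ respectively. Using (\ref{eq:ell}) we find
\begin{align*}
5760\,v\,\Phi&=5v^4t_3+29v^5t_1t_2+28v^6t_1^3=5\ell_3-6\ell_1\ell_2,\\
5760\,F_{\psi_1}&=15v^4t_3+116v^5t_1t_2+140v^6t_1^3=15\ell_3+11\ell_1\ell_2-2\ell_1^3 .
\end{align*}
The class $\psi_1\in\Zcal_2$ has $w=0$. Operators of order at most two map $I^3$ into $I$, so its condition is (b).

The class $1\in\Zcal_2$ has $w=1$ and $F_Z=\partial\Phi$. Its condition says that
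\[
\Big\langle\Phi(x)\prod_{i=1}^ev(y_i),\,P\Big\rangle
\]
does not depend on $x$. At $x=y_1$ this expression vanishes by (a), because $v\Phi$ is at most quadratic in the $\ell_k$. So the condition is that the expression vanishes identically. The operator attached to $5\ell_3-6\ell_1\ell_2$ is $-2(5\xi_3+3\xi_1\xi_2)$, and Lemma~\ref{lem:adjoint} gives (c).
\end{proof}

\subsection{A change of variables}

Put $\zeta=z/(1-xz)$ and write
\[
H(z)=(1-xz)^{e-1}\sum_{k\geq0}u_k\zeta^k,
\]
with $u_0=1$ and $u_k=0$ for $k<0$. Then $\Lambda[x]=\Q[x,u_1,u_2,\ldots]$, and
\[
\xi_ku_j=u_{j-k}.
\]
The locus in (b) is $u_e=u_{e+1}=\cdots=0$. The locus in (c) is $u_{e+1}=u_{e+2}=\cdots=0$. Comparing the coefficients of the powers of $z$ gives
\[
R:=\Q[x,h_1,\ldots,h_{e-1}]=\Q[x,u_1,\ldots,u_{e-1}],
\]
and
\begin{equation}\label{eq:shift}
h_{e+j}=\sum_{i=0}^j\binom ji x^{j-i}u_{e+i}\qquad(j\geq0).
\end{equation}
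Set $b=u_{e-1}$ and $c=u_e$. A prime will denote the derivative with respect to $x$ on $R$, with the $h_k$ held fixed. The inverse substitution is
$\sum_ku_k\zeta^k=\sum_kh_k\zeta^k(1+x\zeta)^{e-1-k}$, where $h_0=1$. It shows that
\begin{equation}\label{eq:b}
b=x^{e-1}+h_1x^{e-2}+\cdots+h_{e-1},\qquad u_{e-2}=b'.
\end{equation}

Every $P\in I^3$ is uniquely a sum $\sum_{m\geq3}P_m$, where $P_m$ is a form of degree $m$ in the variables $h_e,h_{e+1},\ldots$ with coefficients in $\Q[h_1,\ldots,h_{e-1}]$. There is a unique symmetric polynomial $f_m(y_1,\ldots,y_m)$, with coefficients in the same ring, which is sent to $P_m$ by the linear map
\[
y_1^{j_1}\cdots y_m^{j_m}\longmapsto h_{e+j_1}\cdots h_{e+j_m}.
\]
Let $\bar y$ be the mean of the $y_i$, and let $s_k=\sum_i(y_i-\bar y)^k$. The symmetric polynomials are freely generated by $\bar y,s_2,\ldots,s_m$. So there are unique $A_m,B_m,C_m\in R$ with
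\begin{equation}\label{eq:expand}
f_m=A_m(\bar y)+B_m(\bar y)\,s_2+C_m(\bar y)\,s_3+N_m .
\end{equation}
Here $\bar y$ is substituted for $x$, and $N_m$ involves only monomials in $s_2,\ldots,s_m$ of degree at least $4$ in the $y_i$.

\begin{prop}\label{prop:solve}
For $P\in I^3$, conditions {\upshape(b)} and {\upshape(c)} are equivalent to a system of the form
\begin{align*}
A_3&=0,\\
16B_3&=-9\,(4b'A_4+bA_4'),\\
C_m&=L_m(A_m,A_{m+1},A_{m+2},B_m,B_{m+1})\qquad(m\geq3),
\end{align*}
where each $L_m$ is a $\Q$-linear map with values in $R$ which respects the grading induced from $\Lambda$. Thus the relations are freely parametrized by the $N_m$ with $m\geq3$ and the $A_m,B_m$ with $m\geq4$.
\end{prop}

\begin{proof}
By (\ref{eq:shift}), $P_m$ is the image of $f_m(x+y_1,\ldots,x+y_m)$ under the $R$-linear map
\[
y_1^{j_1}\cdots y_m^{j_m}\longmapsto u_{e+j_1}\cdots u_{e+j_m}.
\]
We extend this map to Laurent monomials. The derivation $\xi_k$ then acts as the sum of its action on the coefficients in $R$ and multiplication by $\sum_iy_i^{-k}$. The translation by $x$ replaces $\bar y$ with $x+\bar y$ and fixes the $s_k$.

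On the locus in (b), a Laurent monomial survives only if all its exponents are negative. After applying $\xi_1^3$ this can happen only for $m=3$, and only for the term of degree zero in $y$. The value of $\xi_1^3P$ is therefore $6b^3A_3$. As $b\neq0$, condition (b) says that $A_3=0$.

Let $\Theta\in R[c]$ be the restriction of $(5\xi_3+3\xi_1\xi_2)P$ to the locus in (c). There a Laurent monomial survives only if it has no positive exponent. The part of the operator which does not differentiate the coefficients is multiplication by
\[
M=8\sum_iy_i^{-3}+3\sum_{i\neq j}y_i^{-2}y_j^{-1}.
\]
The other parts lower the degree in $y$ by at most $2$. We consider the four terms of (\ref{eq:expand}) in turn.

\emph{The term $N_m$.} After translation all its monomials have degree at least $4$. It does not contribute to $\Theta$.

\emph{The term $C_m$.} Only $C_m(x)s_3$ contributes, and only through the constant term of $Ms_3$. The coefficients of $y_1^3$ and $y_1^2y_2$ in $s_3$ are $(m-1)(m-2)/m^2$ and $-3(m-2)/m^2$. The constant term is thus
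\[
8m\,\frac{(m-1)(m-2)}{m^2}-3m(m-1)\,\frac{3(m-2)}{m^2}=-\frac{(m-1)(m-2)}{m}.
\]
So the contribution is a non-zero rational multiple of $C_mc^m$.

\emph{The term $B_m$.} After the operator is applied, all monomials have degree at least $-1$. The contribution therefore lies in $Rc^{m-1}+Rc^m$. Its coefficient of $c^{m-1}$ is $bB_m$ times the sum over $i$ of the coefficients of $y_i^{-1}$ in $Ms_2$. For $m=3$ we have $s_2=\frac23\big(\sum_iy_i^2-\sum_{i<j}y_iy_j\big)$, and each of the three coefficients equals
\[
\tfrac23\,(8+3+3-3-3)=\tfrac{16}3 .
\]
So $B_3$ contributes $16\,bB_3c^2$ modulo $c^3$.

\emph{The term $A_m$.} The operator lowers at most two exponents, so the contribution lies in $Rc^{m-2}+Rc^{m-1}+Rc^m$. For the coefficient of $c^{m-2}$, the derivations $\xi_1$ and $\xi_2$ must make two different exponents negative. Only the terms $A_mc^m+A_m'c^{m-1}u_{e+1}$ allow this. By (\ref{eq:b}) the coefficient is
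\begin{equation}\label{eq:lowest}
3(m-1)\,b\,\big(m\,b'A_m+bA_m'\big).
\end{equation}

Now suppose that $A_3=0$. Then $\Theta$ is divisible by $c^2$, and its coefficient of $c^2$ is
\[
b\,\big(16B_3+9(4b'A_4+bA_4')\big).
\]
Since $R$ is a domain, this gives the second equation. For $m\geq3$, the coefficient of $c^m$ is a non-zero rational multiple of $C_m$ plus a linear expression in $A_m$, $A_{m+1}$, $A_{m+2}$, $B_m$ and $B_{m+1}$. This gives the remaining equations.
\end{proof}

\subsection{The ranks}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Put $T=\prod_{i=1}^{e-1}(1-q^i)^{-1}$. The quotient $\Lambda/I^3$ has Hilbert series
\[
T\Big(1+\frac{q^e}{1-q}+\frac{q^{2e}}{(1-q)(1-q^2)}\Big).
\]
By Lemma~\ref{lem:equations} and Proposition~\ref{prop:solve}, the relations of degree $d$ lie in $I^3$. They have a complement in the degree $d$ part of $I^3$, consisting of the elements whose only non-zero components are $A_3$, $B_3$ and the $C_m$. Each of these components ranges over $R$, whose Hilbert series is $T/(1-q)$. Their degrees in $\Lambda$ are shifted by $3e$, $3e+2$ and $me+3$ respectively. The dimension of the complement is therefore the coefficient of $q^d$ in
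\[
\frac{T}{1-q}\Big(q^{3e}+q^{3e+2}+\sum_{m\geq3}q^{me+3}\Big).
\]
The sum of the two series is the one in the theorem.
\end{proof}

Some values are listed in Table~\ref{table}. Those with $n\leq10$ and $e=2,3$ agree with the computer calculations of \cite{ES1}. The row $e=1$ agrees with the codimension one formula proved there.

\begin{table}[ht]
\caption{The rank of $\kappa^{n+3-e}(\Modbar_{2,n})$.}\label{table}
\begin{tabular}{|c|*{8}{c|}}\hline
$n$&7&8&9&10&11&12&13&14\\\hline\hline
$e=1$&11&13&14&16&17&19&20&22\\\hline
$e=2$&21&28&36&45&55&66&78&91\\\hline
$e=3$&15&22&30&42&56&76&98&127\\\hline
\end{tabular}
\end{table}

\begin{remark}\upshape
The calculations of \cite{ES1} concern the combinatorial ring, so the comparison needs a word of justification. Boundary strata give exactly the products (\ref{eq:product}) in which every $Z_j$ is a unit class. The relations of $\kappa_c^d(\Modbar_{2,n})$ are thus defined by (a) and (c) alone. By (\ref{eq:lowest}), the coefficient of $c$ in $\Theta$ vanishes if and only if $(b^3A_3)'=0$. For $e\geq2$ the polynomial $b$ has positive degree in $x$, so $A_3=0$ and (b) follows. For $e=1$ we get that $A_3$ is constant, and it is zero unless $d=3$.

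Hence $\kappa_c^d(\Modbar_{2,n})=\kappa^d(\Modbar_{2,n})$, as in \cite{ES2}, provided that $(n,d)\neq(1,3)$. This case must be excluded. On $\Modbar_{2,1}$ the class $[h_1^3]$ has integral zero over both boundary divisors, while $\int\psi_1[h_1^3]=1/480$.
\end{remark}

\end{document}
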